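\documentclass{amsart}
\usepackage{amssymb}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\cH{\mathcal H}
\newcommand\cS{\mathcal S}
\newcommand\cM{\mathcal M}
\newcommand\Pot{{\mathcal P}}
\newcommand\Potc{{\mathcal P^c}}
\newcommand\Lagr{{\mathcal L}}
\newcommand\Eul{{\mathcal E}}
\newcommand\Eulc{{\mathcal E^c}}
\newcommand\vv{\mathbf v}
\newcommand\rr{\mathbf r}
\newcommand\bphi{\boldsymbol\phi}
\newcommand\bnu{\boldsymbol\nu}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\curl{curl}
\DeclareMathOperator\Real{Re}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Three acoustic models: a direct proof]
{A direct proof of the equivalence of three models for acoustic waves
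bounded by a non--locally reacting surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{35L05, 35L20, 35L51, 47D06, 76Q05}
\keywords{Acoustic boundary conditions, weak solutions, velocity potential,
Lagrangian displacement, skew--adjoint operators}

\begin{abstract}
The paper concerns the Eulerian, Lagrangian and potential descriptions of sound
in a cavity whose wall is, at least in part, a membrane. Vitillaro proved that
they are well--posed and, up to constants and an integral constraint, equivalent
in the energy spaces. We give a short proof of these results under the same
assumptions. The equivalence is obtained directly from the weak formulations,
with no existence or uniqueness theory for the evolution problems.
Well--posedness of all the models then reduces to computing one adjoint operator.
\end{abstract}

\maketitle

\section{Introduction and main results}
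\subsection{The problems and earlier work}
Let $\Omega\subset\R^3$ be a bounded, simply connected domain. Its boundary
$\Gamma$ is of class $C^{r,1}$, $r\in\{2,3,\dots,\infty\}$, has outward normal
$\bnu$, and splits as $\Gamma_0\cup\Gamma_1$, with
$\overline{\Gamma_0}\cap\overline{\Gamma_1}=\emptyset$ and
$\Gamma_1\neq\emptyset$. Fix constants $B,\rho_0>0$ and real functions
$\mu,\sigma,\delta,\kappa\in W^{r-1,\infty}(\Gamma_1)$, smooth if $r=\infty$,
with $\min\mu>0$ and $\min\sigma>0$. No sign is imposed on $\delta$ or $\kappa$.
All unknowns are complex valued.

A fluid fills $\Omega$, the wall $\Gamma_0$ is rigid, and $\Gamma_1$ is a
membrane with inward displacement $v$. In terms of the excess pressure $p$ and
the fluid velocity $\vv$, small oscillations obey the \emph{Eulerian model}
$$(\Eul)\quad
\begin{cases}
p_t+B\Div\vv=0,\quad \rho_0\vv_t+\nabla p=0,\quad \curl\vv=0
 &\text{in }\R\times\Omega,\\
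\mu v_{tt}-\Div_\Gamma(\sigma\nabla_\Gamma v)+\delta v_t+\kappa v+p=0
 &\text{on }\R\times\Gamma_1,\\
\vv\cdot\bnu=0\ \text{ on }\R\times\Gamma_0,\qquad \vv\cdot\bnu=-v_t
 &\text{on }\R\times\Gamma_1.
\end{cases}$$
Using the fluid displacement $\rr$ instead, one has the \emph{Lagrangian model}
$$(\Lagr)\quad
\begin{cases}
\rho_0\rr_{tt}-B\nabla\Div\rr=0,\quad \curl\rr=0 &\text{in }\R\times\Omega,\\
\mu v_{tt}-\Div_\Gamma(\sigma\nabla_\Gamma v)+\delta v_t+\kappa v-B\Div\rr=0
 &\text{on }\R\times\Gamma_1,\\
\rr\cdot\bnu=0\ \text{ on }\R\times\Gamma_0,\qquad \rr\cdot\bnu=-v
 &\text{on }\R\times\Gamma_1,
\end{cases}$$
while a velocity potential $u$ leads to the \emph{potential model}
$$(\Pot)\quad
\begin{cases}
\rho_0u_{tt}-B\Delta u=0 &\text{in }\R\times\Omega,\\
\mu v_{tt}-\Div_\Gamma(\sigma\nabla_\Gamma v)+\delta v_t+\kappa v+\rho_0u_t=0
 &\text{on }\R\times\Gamma_1,\\
\partial_{\bnu}u=0\ \text{ on }\R\times\Gamma_0,\qquad \partial_{\bnu}u=v_t
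 &\text{on }\R\times\Gamma_1.
\end{cases}$$
The \emph{constrained} models $(\Eulc)$ and $(\Potc)$ also require, at all times,
\begin{equation}\label{constraint}
\int_\Omega p=B\int_{\Gamma_1}v,\qquad\text{respectively}\qquad
\rho_0\int_\Omega u_t=B\int_{\Gamma_1}v.
\end{equation}

The boundary conditions in $(\Pot)$ go back to Beale and Rosencrans \cite{BR}
for $\sigma\equiv0$, and to Beale \cite[\S6]{Beale} for a membrane. Mugnolo and
Vitillaro \cite{MV} developed the well--posedness theory of $(\Pot)$, discussed
the physical origin of the three models and proposed \eqref{constraint}.
Vitillaro \cite{V} then proved well--posedness of the other problems and
determined the relations among their finite energy solutions. The later paper
\cite{JLZ}, on the control of $(\Potc)$, refers to \cite{V} for these relations,
and we know of no other proof of them.

Our aim is a simpler proof of all the theorems and corollaries in
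\cite[\S1]{V}. We collect them in the three statements below. No result of
\cite{MV} or \cite{V} is used in proving them.

\subsection{Main results I: well--posedness}
For integers $0\le n\le r$ let $G^n=\{\rr\in H^n(\Omega)^3:\curl\rr=0\}$, where
$H^0=L^2$. Put $\HH^0=G^0\times L^2(\Gamma_1)$ and, for $n\ge1$,
$$\HH^n=\{(\rr,v)\in G^n\times H^n(\Gamma_1):\ \rr\cdot\bnu=0\text{ on }\Gamma_0,
\ \ \rr\cdot\bnu=-v\text{ on }\Gamma_1\}.$$
The unknowns $(u,v)$, $(\rr,v)$ and $(p,\vv,v)$ are sought in the Fr\'echet spaces
\begin{gather*}
X^n_\Pot=\bigcap_{i=0}^nC^i(\R;H^{n-i}(\Omega)\times H^{n-i}(\Gamma_1)),\qquad
X^n_\Lagr=\bigcap_{i=0}^nC^i(\R;\HH^{n-i}),\\
X^n_\Eul=\bigcap_{i=0}^{n-1}C^i(\R;H^{n-1-i}(\Omega)\times G^{n-1-i})\times
\bigcap_{i=0}^nC^i(\R;H^{n-i}(\Gamma_1)),
\end{gather*}
with $n\ge1$. When $r=\infty$ we also allow $n=\infty$, meaning the intersection
over all finite $n$. Weak solutions lie in the spaces with $n=1$; see
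Definition~\ref{weak}.

The \emph{state} of a solution is $(u,v,u_t,v_t)$, $(\rr,v,\rr_t,v_t)$ or
$(p,v,\vv,v_t)$. Its value at $t=0$ is the \emph{datum}, written
$(u_0,v_0,u_1,v_1)$, $(\rr_0,v_0,\rr_1,v_1)$ or $(p_0,v_0,\vv_0,v_1)$. The spaces
of finite energy data and of regular data, with their product norms, are
\begin{align*}
\cH_\Pot&=H^1(\Omega)\times H^1(\Gamma_1)\times L^2(\Omega)\times L^2(\Gamma_1),\\
D_\Pot&=\{(u_0,v_0,u_1,v_1)\in H^2(\Omega)\times H^2(\Gamma_1)\times H^1(\Omega)
\times H^1(\Gamma_1):(-\nabla u_0,v_1)\in\HH^1\},\\
\cH_\Lagr&=\HH^1\times\HH^0,\qquad D_\Lagr=\HH^2\times\HH^1,\\
\cH_\Eul&=L^2(\Omega)\times H^1(\Gamma_1)\times\HH^0,\qquad
D_\Eul=H^1(\Omega)\times H^2(\Gamma_1)\times\HH^1.
\end{align*}
A subscript $\Potc$ or $\Eulc$ indicates the closed subspace defined by
\eqref{constraint}.

\begin{thm}[\bf Well--posedness]\label{thmWP}
Let $\cM$ be any of $\Pot,\Potc,\Lagr,\Eul,\Eulc$.
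\begin{enumerate}
\item[i)] Each datum in $\cH_\cM$ determines exactly one weak solution of
$(\cM)$, and the resulting map $\cH_\cM\to X^1_\cM$ is continuous.
\item[ii)] The solution lies in $X^2_\cM$ if and only if the datum lies in
$D_\cM$, and then the equations and boundary conditions hold a.e. The map
$D_\cM\to X^2_\cM$ is continuous, and $D_\cM$ is dense in $\cH_\cM$.
\item[iii)] Every weak solution satisfies, for all $s,t\in\R$,
\begin{equation}\label{energy}
\frac12\left[\int_\Omega\Big(\rho_0|\vv|^2+\frac{|p|^2}B\Big)+\int_{\Gamma_1}
\big(\sigma|\nabla_\Gamma v|^2+\mu|v_t|^2+\kappa|v|^2\big)\right]_s^t
=-\int_s^t\!\!\int_{\Gamma_1}\delta|v_t|^2.
\end{equation}
Here $(p,\vv)$ stands for $(\rho_0u_t,-\nabla u)$ in the potential models and
for $(-B\Div\rr,\rr_t)$ in the Lagrangian one.
\end{enumerate}
\end{thm}

\subsection{Main results II: relations}
Let $\cS^n_\cM$ be the space of weak solutions of $(\cM)$ lying in $X^n_\cM$,
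with the induced topology. We identify $c\in\C$ with the constant solution
$(u,v)=(c,0)$ of $(\Potc)$. The central result is the following.

\begin{thm}[\bf Relations among the models]\label{thmRel}
Let $1\le n\le r$.
\begin{enumerate}
\item[i)] The map $\Psi_{\Pot\Eul}(u,v)=(\rho_0u_t,-\nabla u,v)$ induces
isomorphisms of Fr\'echet spaces $\cS^n_\Pot/\C\to\cS^n_\Eul$ and
$\cS^n_\Potc/\C\to\cS^n_\Eulc$. Their inverses are given by
\begin{equation}\label{potential}
u(t)=u(0)+\frac1{\rho_0}\int_0^tp(\tau)\,d\tau,\qquad -\nabla u(0)=\vv(0).
\end{equation}
\item[ii)] The map $\Psi_{\Lagr\Eul}(\rr,v)=(-B\Div\rr,\rr_t,v)$ is an
isomorphism $\cS^n_\Lagr\to\cS^n_\Eulc$. Its inverse is obtained by taking as
$\rr(t)$ the unique field in $H^1(\Omega)^3$ such that
\begin{equation}\label{displacement}
-B\Div\rr(t)=p(t),\qquad(\rr(t),v(t))\in\HH^1,
\end{equation}
and this field satisfies $\rr(t)=\rr(0)+\int_0^t\vv(\tau)\,d\tau$.
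\item[iii)] The map $\Psi_{\Pot\Lagr}=\Psi_{\Lagr\Eul}^{-1}\Psi_{\Pot\Eul}$
induces an isomorphism $\cS^n_\Potc/\C\to\cS^n_\Lagr$. It is given by
\eqref{displacement} with $p=\rho_0u_t$, and $\rr_t=-\nabla u$. Its inverse is
given by
$$u(t)=u(0)-\frac B{\rho_0}\int_0^t\Div\rr(\tau)\,d\tau,\qquad
-\nabla u(0)=\rr_t(0).$$
\end{enumerate}
\end{thm}

\begin{cor}[\bf Relations among the data]\label{corData}
Let $(u,v)$, $(\rr,v')$ and $(p,\vv,v'')$ be weak solutions of $(\Pot)$,
$(\Lagr)$ and $(\Eul)$ with the same membrane data $v_0,v_1$. Then
\begin{alignat*}2
(p,\vv,v'')&=\Psi_{\Pot\Eul}(u,v)&&\iff p_0=\rho_0u_1\text{ and }\vv_0=-\nabla u_0,\\
(p,\vv,v'')&=\Psi_{\Lagr\Eul}(\rr,v')&&\iff p_0=-B\Div\rr_0\text{ and }\vv_0=\rr_1,\\
(\rr,v')&=\Psi_{\Pot\Lagr}(u,v)&&\iff -B\Div\rr_0=\rho_0u_1\text{ and }\rr_1=-\nabla u_0,
\end{alignat*}
where in the last line $(u,v)$ is assumed to solve $(\Potc)$.
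\end{cor}

\noindent{\bf Method of proof.}
In \cite{V} the relations are deduced from well--posedness. The group built in
\cite{MV} is passed to a quotient, restricted to a subspace and transported to
the other phase spaces. Each model then needs its own uniqueness theorem to
identify weak solutions with orbits. The Lagrangian one rests on $W^{n,q}$
elliptic estimates, two density lemmas for coupled spaces of vector fields, and
a reformulation in a Gel'fand triple.

We argue in the opposite order, and none of these steps is needed.
Theorem~\ref{thmRel} comes first, by integrating the weak formulations in time.
After that a single generator and a single uniqueness argument serve all five
problems.

The ingredients have precedents. The formulas in Theorem~\ref{thmRel} and the
reduction of \eqref{displacement} to a Neumann problem are from \cite{V}. So is
the time integration in \S\ref{secL}, which is applied there to zero data in the
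Eulerian uniqueness proof. H\"agg and Berggren \cite{HB} also recover a
displacement from an Eulerian solution, in their work on Galbrun's equation.
Encoding a dynamic boundary condition in a skew--adjoint block operator is the
method of Picard, Seidler, Trostorff and Waurick \cite{PSTW}; see also
\cite{DIMS}, where a pair of adjoint operators links velocity and potential
formulations. Mollifying in time to prove uniqueness is a classical device.

\medskip
\noindent{\bf Organization of the paper.}
Section~\ref{secPre} lists the textbook facts we use and defines weak solutions.
Sections~\ref{secP} and~\ref{secL} compare the potential and the Lagrangian
models with the Eulerian ones, proving Theorem~\ref{thmRel}. Section~\ref{secE}
solves the Eulerian models and derives Theorem~\ref{thmWP} and
Corollary~\ref{corData}.

\section{Notation and preliminaries}\label{secPre}
\subsection{Notation and standard facts}
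From now on $n$ is finite, since the case $n=\infty$ of Theorem~\ref{thmRel}
follows by intersection. The dot product is bilinear. We write
$\Lambda v=v-\Div_\Gamma(\sigma\nabla_\Gamma v)$ and
$$a(v,\psi)=\int_{\Gamma_1}(\sigma\nabla_\Gamma v\cdot\nabla_\Gamma\psi+v\psi),
\qquad
b(\rr,v;\varphi)=\int_\Omega\rr\cdot\nabla\varphi+\int_{\Gamma_1}v\varphi.$$
Besides the Trace Theorem and Green's formula, we use the following facts.

\begin{itemize}
\item[(S1)] The gradient is an isomorphism from
$\{w\in H^1(\Omega):\int_\Omega w=0\}$ onto $G^0$; see
\cite[Chapter~I, Theorem~2.9]{GR}.

\item[(S2)] Let $1\le n\le r$, $f\in H^{n-1}(\Omega)$, $g\in H^{n-1/2}(\Gamma)$
and $\int_\Omega f+\int_\Gamma g=0$. Exactly one $w\in H^1(\Omega)$ of mean zero
satisfies
$\int_\Omega\nabla w\cdot\nabla\varphi=\int_\Omega f\varphi+\int_\Gamma g\varphi$
for all $\varphi\in H^1(\Omega)$. It lies in $H^{n+1}(\Omega)$, and
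$\|w\|_{H^{n+1}}\le C(\|f\|_{H^{n-1}}+\|g\|_{H^{n-1/2}})$; see
\cite[Chapter~I, \S1.4]{GR}.

\item[(S3)] For $2\le n\le r$, the operator
$\Lambda:H^n(\Gamma_1)\to H^{n-2}(\Gamma_1)$ is an isomorphism. For
$v\in H^1(\Gamma_1)$ and $h\in L^2(\Gamma_1)$, one has
$a(v,\psi)=\int_{\Gamma_1}h\psi$ for all $\psi\in H^1(\Gamma_1)$ if and only if
$v\in H^2(\Gamma_1)$ and $\Lambda v=h$. As $\Gamma_1$ is compact and has no
boundary, this is the Lax--Milgram Lemma together with interior regularity
\cite[Theorems~8.8 and~8.10]{GT}.

\item[(S4)] Restrictions of $C_c^\infty(\R^3)$ functions are dense in
$H^1(\Omega)$, and $C^r(\Gamma_1)$ is dense in $H^1(\Gamma_1)$. Finite sums of
products $\theta(t)\varphi(x)$ of $C^\infty_c$ functions are dense in
$C^1_c(\R\times\R^3)$, and $C^r_c(\R\times\Gamma_1)$ is dense in
$C^1_c(\R\times\Gamma_1)$. Every function in $C_c^{r-1}(\R\times\Gamma)$ has an
extension in $C_c^{r-1}(\R\times\R^3)$.

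\item[(S5)] If $T$ is a closed, densely defined operator between two Hilbert
spaces, then $T^{**}=T$, so
$\left(\begin{smallmatrix}0&T^*\\-T&0\end{smallmatrix}\right)$ is skew--adjoint.
By Stone's Theorem and the Bounded Perturbation Theorem, its sum $A$ with any
bounded operator generates a strongly continuous group $e^{tA}$. The group is
also strongly continuous on $D(A)$ with the graph norm. The orbit $e^{tA}U_0$ is
$C^1$ if and only if $U_0\in D(A)$, and it is then the only $C^1$,
$D(A)$--valued solution of $U'=AU$, $U(0)=U_0$. See \cite[Chapters~II--III]{EN}.
\end{itemize}

It is convenient to restate (S2) in terms of vector fields.

\begin{lem}\label{lemDiv}
Let $f\in L^2(\Omega)$ and $v\in H^1(\Gamma_1)$. A field $\rr\in G^0$ satisfies
\begin{equation}\label{gauss}
b(\rr,v;\varphi)=\int_\Omega f\varphi\qquad\text{for all }\varphi\in H^1(\Omega)
\end{equation}
if and only if $(\rr,v)\in\HH^1$ and $-\Div\rr=f$. Such a field exists if and
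only if $\int_\Omega f=\int_{\Gamma_1}v$. It is unique and, for $1\le n\le r$,
\begin{equation}\label{estimate}
\|\rr\|_{H^n(\Omega)}\le C\big(\|f\|_{H^{n-1}(\Omega)}+\|v\|_{H^n(\Gamma_1)}\big)
\end{equation}
whenever the right--hand side is finite.
\end{lem}
\begin{proof}
If $(\rr,v)\in\HH^1$ and $-\Div\rr=f$, then \eqref{gauss} is Green's formula.
Taking $\varphi=1$ in \eqref{gauss} gives the integral condition. Writing
$\rr=\nabla w$ by (S1), we see that \eqref{gauss} is the problem in (S2) with
$g=-v$ on $\Gamma_1$ and $g=0$ on $\Gamma_0$. Since these sets have disjoint
closures, $g$ is as regular as $v$. Hence (S2) gives existence, uniqueness and
\eqref{estimate}. In particular $\rr\in G^1$, and Green's formula turns
\eqref{gauss} into $-\Div\rr=f$, $\rr\cdot\bnu=g$.
\end{proof}

\subsection{Weak solutions}
We call $(\bphi,\psi)$ a \emph{test pair} if
$\bphi\in C^{r-1}_c(\R\times\R^3)^3$, $\bphi\cdot\bnu=0$ on $\R\times\Gamma_0$
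and $\psi=-\bphi\cdot\bnu$ on $\R\times\Gamma_1$. The membrane enters all the
weak formulations through
$$m(v,\psi)=\int_\R\int_{\Gamma_1}\big(\mu v_t\psi_t
-\sigma\nabla_\Gamma v\cdot\nabla_\Gamma\psi-\delta v_t\psi-\kappa v\psi\big).$$

\begin{definition}\label{weak}
A \emph{weak solution of $(\Eul)$} is a triple $(p,\vv,v)\in X^1_\Eul$ such that
\begin{gather}
\int_\R\int_\Omega(p\varphi_t+B\vv\cdot\nabla\varphi)
+B\int_\R\int_{\Gamma_1}v_t\varphi=0,\label{E1}\\
\int_\R\int_\Omega(\rho_0\vv\cdot\bphi_t+p\Div\bphi)+m(v,\psi)=0\label{E2}
\end{gather}
for all $\varphi\in C^r_c(\R\times\R^3)$ and all test pairs $(\bphi,\psi)$.

A \emph{weak solution of $(\Lagr)$} is a couple $(\rr,v)\in X^1_\Lagr$ such
that, for all test pairs,
\begin{equation}\label{L}
\int_\R\int_\Omega(\rho_0\rr_t\cdot\bphi_t-B\Div\rr\Div\bphi)+m(v,\psi)=0.
\end{equation}

A \emph{weak solution of $(\Pot)$} is a couple $(u,v)\in X^1_\Pot$ such that
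\begin{gather}
\int_\R\int_\Omega(\rho_0u_t\varphi_t-B\nabla u\cdot\nabla\varphi)
+B\int_\R\int_{\Gamma_1}v_t\varphi=0,\label{P1}\\
\rho_0\int_\R\int_{\Gamma_1}u\psi_t+m(v,\psi)=0\label{P2}
\end{gather}
for all $\varphi\in C_c^\infty(\R\times\R^3)$ and
$\psi\in C^r_c(\R\times\Gamma_1)$.

For $(\Eulc)$ and $(\Potc)$ one also requires \eqref{constraint}.
\end{definition}

\begin{rem}
These are the definitions of \cite{V}. We have corrected two misprints in the
July 2023 arXiv version of that paper. The factor $B$ in the boundary term of
\eqref{E1} is missing from the definition there, although it is used in the
uniqueness proof. The integral in \eqref{potential} appears there with a minus
sign, which is incompatible with $p=\rho_0u_t$.
\end{rem}

By (S4) it is enough to test \eqref{E1} on products $\theta(t)\varphi(x)$, and
then $\varphi$ may be any element of $H^1(\Omega)$. So, for
$(p,\vv,v)\in X^1_\Eul$, identity \eqref{E1} is equivalent to
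\begin{equation}\label{mass}
\frac d{dt}\int_\Omega p(t)\varphi=B\,b(\vv(t),v_t(t);\varphi)
\qquad\text{for all }t\in\R,\ \varphi\in H^1(\Omega).
\end{equation}
The derivative is classical, because the right--hand side is continuous in $t$.

\section{The potential models}\label{secP}

\begin{proof}[\bf Proof of Theorem~\ref{thmRel}--i)]
{\bf Step 1. The weak formulations agree.} Let $(u,v)\in X^1_\Pot$ and
$(p,\vv)=(\rho_0u_t,-\nabla u)$, so that $(p,\vv,v)\in X^1_\Eul$. Then
\eqref{P1} and \eqref{E1} are the same identity, and by (S4) the two classes of
test functions give the same condition. The two constraints in
\eqref{constraint} also coincide.

For $\bphi\in C_c^\infty(\R\times\R^3)^3$, integration by parts in time gives
$$\int_\R\int_\Omega(u_t\Div\bphi-\nabla u\cdot\bphi_t)
=-\int_\R\int_\Omega\Div(u\bphi_t)
=-\int_\R\int_\Gamma u\,\bphi_t\cdot\bnu.$$
The outer terms involve only first derivatives of $\bphi$, so they are equal
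for all $\bphi\in C^1_c(\R\times\R^3)^3$. For a test pair the last term is
$\int_\R\int_{\Gamma_1}u\psi_t$. Hence \eqref{E2} for $(\bphi,\psi)$ is exactly
\eqref{P2} for $\psi$. Every $\psi\in C^r_c(\R\times\Gamma_1)$ belongs to a test
pair: by (S4), extend the field equal to $-\psi\bnu$ on $\R\times\Gamma_1$ and
to $0$ on $\R\times\Gamma_0$. Conversely, \eqref{P2} extends by density to all
$\psi\in C^1_c(\R\times\Gamma_1)$. Thus $(u,v)$ is a weak solution of $(\Pot)$
if and only if $(p,\vv,v)$ is a weak solution of $(\Eul)$.

\smallskip
\noindent{\bf Step 2. Every Eulerian solution has a potential.} Let
$(p,\vv,v)\in\cS^n_\Eul$. By (S1) choose $u(0)\in H^1(\Omega)$ of mean zero with
$-\nabla u(0)=\vv(0)$, and define $u\in C^1(\R;L^2(\Omega))$ by
\eqref{potential}. Test \eqref{E2} with $(\theta(t)\bphi_0(x),0)$, where
$\theta\in C_c^\infty(\R)$ and $\bphi_0\in C_c^\infty(\Omega)^3$. Since
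$p=\rho_0u_t$, this shows that
$$t\mapsto\int_\Omega\big(\vv(t)\cdot\bphi_0-u(t)\Div\bphi_0\big)$$
is constant. It vanishes at $t=0$, so $\nabla u(t)=-\vv(t)$ for all $t$.

This identity and \eqref{potential} control $u$ in $C(\R;H^n(\Omega))$, while
$u_t=p/\rho_0$ controls its time derivatives. Hence $(u,v)\in X^n_\Pot$, with
continuous dependence on $(p,\vv,v)$, and $(u,v)\in\cS^n_\Pot$ by Step~1.

So the continuous map $\Psi_{\Pot\Eul}:\cS^n_\Pot\to\cS^n_\Eul$ has a continuous
right inverse, and both maps respect \eqref{constraint}. Its kernel is $\C$,
because $\Omega$ is connected.
\end{proof}

\section{The Lagrangian model}\label{secL}

\begin{proof}[\bf Proof of Theorem~\ref{thmRel}--ii) and iii)]
{\bf Step 1. The weak formulations agree.} Let $(\rr,v)\in X^1_\Lagr$ and
$(p,\vv)=(-B\Div\rr,\rr_t)$, so that $(p,\vv,v)\in X^1_\Eul$. By
Lemma~\ref{lemDiv},
$$\int_\Omega p(t)\varphi=B\,b(\rr(t),v(t);\varphi)
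\qquad\text{for all }t\in\R,\ \varphi\in H^1(\Omega).$$
Taking $\varphi=1$ gives \eqref{constraint}, and differentiating in time gives
\eqref{mass}. Moreover \eqref{L} and \eqref{E2} are the same identity. Thus
$(\rr,v)$ is a weak solution of $(\Lagr)$ if and only if $(p,\vv,v)$ is a weak
solution of $(\Eulc)$.

\smallskip
\noindent{\bf Step 2. Every constrained Eulerian solution has a displacement.}
Let $(p,\vv,v)\in\cS^n_\Eulc$. By \eqref{constraint} and Lemma~\ref{lemDiv},
problem \eqref{displacement} has a unique solution $\rr(t)$ for each $t$.
Integrate \eqref{mass} from $0$ to $t$ and add the identity
$\int_\Omega p(0)\varphi=B\,b(\rr(0),v(0);\varphi)$. The result is
$$\int_\Omega p(t)\varphi
=B\,b\Big(\rr(0)+\int_0^t\vv(\tau)\,d\tau,\ v(t);\ \varphi\Big)
\qquad\text{for all }\varphi\in H^1(\Omega).$$
The field $\rr(0)+\int_0^t\vv$ belongs to $G^0$, so by Lemma~\ref{lemDiv} it
equals $\rr(t)$.

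Now \eqref{estimate} controls $(\rr,v)$ in $C(\R;\HH^n)$, while $\rr_t=\vv$
controls the time derivatives of $\rr$. As $\HH^k$ is closed in
$G^k\times H^k(\Gamma_1)$, we get $(\rr,v)\in X^n_\Lagr$, with continuous
dependence on $(p,\vv,v)$. By Step~1, $(\rr,v)\in\cS^n_\Lagr$. It is the only
preimage of $(p,\vv,v)$ under the continuous map $\Psi_{\Lagr\Eul}$, since any
preimage solves \eqref{displacement}. This proves ii). Part iii) follows by
composing i) and ii).
\end{proof}

\section{The Eulerian models}\label{secE}
\subsection{The generator}
Write $\cH_\Eul=W\times\HH^0$, where $W=L^2(\Omega)\times H^1(\Gamma_1)$, and
give the two factors the equivalent Hilbert norms
$$\|(p,v)\|_W^2=\frac1B\int_\Omega|p|^2+a(v,\overline v),\qquad
\|(\vv,z)\|_{\HH^0}^2=\rho_0\int_\Omega|\vv|^2+\int_{\Gamma_1}\mu|z|^2.$$
With $U=(p,v,\vv,z)$ and $z=v_t$, problem $(\Eul)$ reads $U'=AU$, where
$D(A)=D_\Eul$ and
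\begin{equation}\label{A}
\begin{aligned}
AU&=\Big(-B\Div\vv,\ z,\ -\frac{\nabla p}{\rho_0},\
-\frac{p_{|\Gamma_1}+\Lambda v}\mu\Big)+KU,\\
KU&=\Big(0,0,0,\frac{(1-\kappa)v-\delta z}\mu\Big).
\end{aligned}
\end{equation}
The operator $K$ is bounded on $\cH_\Eul$.

\begin{lem}\label{lemGen}
The operator $A-K$ is skew--adjoint, so $A$ generates a strongly continuous
group on $\cH_\Eul$. The graph norm of $A$ is equivalent to the norm of $D_\Eul$.
\end{lem}
\begin{proof}
Define $T:D(T)\subset W\to\HH^0$ by
$$D(T)=H^1(\Omega)\times H^2(\Gamma_1),\qquad
T(p,v)=\Big(\frac{\nabla p}{\rho_0},\frac{p_{|\Gamma_1}+\Lambda v}\mu\Big).$$
Its graph norm controls $\|p\|_{H^1}$, hence the trace of $p$, hence
$\|\Lambda v\|_{L^2}$. By (S3) it is therefore equivalent to the norm of
$H^1(\Omega)\times H^2(\Gamma_1)$. So $T$ is closed, and it is densely defined.

Let $(\vv,z)\in\HH^0$ and $(f,g)\in W$. Testing against
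$(\overline\varphi,\overline\psi)\in D(T)$, and using
$a(g,\psi)=\int_{\Gamma_1}g\Lambda\psi$, we see that $T^*(\vv,z)=(f,g)$ means
$$b(\vv,z;\varphi)+\int_{\Gamma_1}z\Lambda\psi
=\frac1B\int_\Omega f\varphi+\int_{\Gamma_1}g\Lambda\psi
\qquad\text{for all }(\varphi,\psi)\in D(T).$$
Since $\Lambda$ is onto $L^2(\Gamma_1)$, the case $\varphi=0$ says that $z=g$,
and in particular $z\in H^1(\Gamma_1)$. By Lemma~\ref{lemDiv}, the case $\psi=0$
then says that $(\vv,z)\in\HH^1$ and $f=-B\Div\vv$. Hence
$$D(T^*)=\HH^1,\qquad T^*(\vv,z)=(-B\Div\vv,z),$$
and by \eqref{estimate} the graph norm of $T^*$ is equivalent to the norm of
$\HH^1$. Thus
$A-K=\left(\begin{smallmatrix}0&T^*\\-T&0\end{smallmatrix}\right)$, and (S5)
applies.
\end{proof}

\subsection{Weak solutions and orbits}
Let $\eta_\varepsilon$ be a standard mollifier in the time variable. The
conditions in Definition~\ref{weak} are linear and invariant under time
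translations, so convolution with $\eta_\varepsilon$ maps weak solutions of each
model to weak solutions.

\begin{lem}\label{lemOrbit}
The states $U=(p,v,\vv,v_t)$ of the weak solutions of $(\Eul)$ are exactly the
orbits $e^{tA}U_0$, $U_0\in\cH_\Eul$. If $U_0\in D_\Eul$, the solution lies in
$X^2_\Eul$ and satisfies $(\Eul)$ a.e.
\end{lem}
\begin{proof}
If $U_0\in D_\Eul$, the orbit $(p,v,\vv,z)$ lies in
$C(\R;D_\Eul)\cap C^1(\R;\cH_\Eul)$. By \eqref{A} we have $z=v_t$, so
$(p,\vv,v)\in X^2_\Eul$, and $(\Eul)$ holds a.e. Lemma~\ref{lemDiv} gives
\eqref{mass}. Given a test pair, multiply $\rho_0\vv_t+\nabla p=0$ by $\bphi$
and the membrane equation by $\psi$, integrate by parts and add. The two terms
$\mp\int_\R\int_{\Gamma_1}p\psi$ cancel, leaving \eqref{E2}. Since $D(A)$ is
dense, any orbit is a locally uniform limit in $\cH_\Eul$ of such orbits. The
relations $z=v_t$, \eqref{E1} and \eqref{E2} pass to the limit.

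Conversely, let $U$ be the state of a weak solution of $(\Eul)$. By
Theorem~\ref{thmRel}--i), this solution is $\Psi_{\Pot\Eul}(u,v)$ for some
$(u,v)\in\cS^1_\Pot$. Suppose first that
$(u,v)\in C^\infty(\R;H^1(\Omega)\times H^1(\Gamma_1))$. Then
$U\in C^\infty(\R;\cH_\Eul)$, and the following hold at every time.
\begin{itemize}
\item We have $p=\rho_0u_t\in H^1(\Omega)$ and
$\rho_0\vv_t=-\rho_0\nabla u_t=-\nabla p$.
\item Since $v_t\in H^1(\Gamma_1)$, \eqref{mass} and Lemma~\ref{lemDiv} give
$(\vv,v_t)\in\HH^1$ and $p_t=-B\Div\vv$.
\item Testing \eqref{P2} with products gives $a(v,\psi)=\int_{\Gamma_1}h\psi$
for all $\psi\in H^1(\Gamma_1)$, where
$h=(1-\kappa)v-\delta v_t-\mu v_{tt}-p_{|\Gamma_1}\in L^2(\Gamma_1)$. By (S3),
$v\in H^2(\Gamma_1)$ and $\Lambda v=h$.
\end{itemize}
Together these say that $U(t)\in D(A)$ and $U'=AU$. So $U(t)=e^{tA}U(0)$ by (S5).
In general, apply this to $\eta_\varepsilon*(u,v)$ to get
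$(\eta_\varepsilon*U)(t)=e^{tA}(\eta_\varepsilon*U)(0)$, and let
$\varepsilon\to0$.
\end{proof}

\subsection{Proofs of the remaining main results}

\begin{proof}[\bf Proof of Theorem~\ref{thmWP}]
{\bf Step 1. The Eulerian models.} For $(\Eul)$, parts i) and ii) follow from
Lemmas~\ref{lemGen}--\ref{lemOrbit} and (S5). For the ``only if'' in ii), note
that the state of a solution in $X^2_\Eul$ lies in $C^1(\R;\cH_\Eul)$. If
$U_0\in D_\Eul$, the skew--adjointness of $A-K$ gives
$$\frac12\frac d{dt}\|U\|^2=\Real(KU,U)
=\frac12\frac d{dt}\int_{\Gamma_1}(1-\kappa)|v|^2-\int_{\Gamma_1}\delta|v_t|^2.$$
Integrating gives \eqref{energy}, which extends to all data by density. By
\eqref{mass} with $\varphi=1$, the quantity $\int_\Omega p-B\int_{\Gamma_1}v$ is
constant in time. So all assertions also hold for $(\Eulc)$, except possibly
density, which is proved in Step~3.

\smallskip
\noindent{\bf Step 2. The other models.} To a potential or Lagrangian datum
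associate
$$U_0=(\rho_0u_1,v_0,-\nabla u_0,v_1),\qquad\text{respectively}\qquad
U_0=(-B\Div\rr_0,v_0,\rr_1,v_1).$$
These maps are bounded $\cH_\cM\to\cH_\Eul$ and $D_\cM\to D_\Eul$, and they take
values in $\cH_\Eulc$ when $\cM=\Potc$ or $\Lagr$. Moreover $U_0\in D_\Eul$ only
if the datum is in $D_\cM$. This is immediate for the potential models, and
follows from \eqref{estimate} with $n=2$ for $(\Lagr)$.

Let $(p,\vv,v)$ be the Eulerian solution with datum $U_0$. Then
$-\nabla u_0=\vv(0)$ in the first case, and $\rr_0$ solves \eqref{displacement}
at $t=0$ in the second. So, by Theorem~\ref{thmRel},
$$u(t)=u_0+\frac1{\rho_0}\int_0^tp,\qquad\text{respectively}\qquad
\rr(t)=\rr_0+\int_0^t\vv,$$
together with $v$, is a weak solution of $(\cM)$ with the given datum. Any weak
solution with this datum has the same Eulerian image, by Step~1, and so is given
by the same formula.

This solution is the image of $(p,\vv,v)$ under the continuous map built in
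Step~2 of \S\ref{secP} or \S\ref{secL}, plus the mean value of $u_0$ in the
potential case. Continuous dependence and the characterization of $X^2_\cM$
therefore follow from Step~1, using Theorem~\ref{thmRel} with $n=1,2$. The a.e.\
equations and \eqref{energy} follow by substitution.

\smallskip
\noindent{\bf Step 3. Density.} Given a datum in $\cH_\cM$, convolve its
solution with $\eta_\varepsilon$. This gives a weak solution of $(\cM)$ whose
Eulerian state is a $C^1$ orbit, and so starts in $D_\Eul$. Its datum thus lies
in $D_\cM$, and tends to the given one in $\cH_\cM$ as $\varepsilon\to0$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{corData}]
By Theorem~\ref{thmRel}, each left--hand side says that two weak solutions of
$(\Eul)$ coincide. The right--hand side says that their data coincide. These are
equivalent by Theorem~\ref{thmWP}--i).
\end{proof}

\begin{rem}[Higher regularity]
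The same generator describes smoother solutions. Let
$\cH^n=H^{n-1}(\Omega)\times H^n(\Gamma_1)\times G^{n-1}\times H^{n-1}(\Gamma_1)$.
Suppose $2\le n\le r$, $U\in D(A)$ and $U,AU\in\cH^{n-1}$. The second and third
components of \eqref{A} bound $z$ and $p$ in $H^{n-1}$. The first, with
\eqref{estimate}, then bounds $\vv$ in $H^{n-1}$, and the fourth, with (S3),
bounds $v$ in $H^n$. By induction $D(A^{n-1})\hookrightarrow\cH^n$. An orbit is
of class $C^{n-1}$ exactly when it starts in $D(A^{n-1})$, and then it lies in
$C^i(\R;D(A^{n-1-i}))$ for $0\le i\le n-1$. Hence an Eulerian solution belongs to
$X^n_\Eul$ if and only if its datum is in $D(A^{n-1})$. Theorem~\ref{thmRel}
carries this criterion to the other models. We do not expand it into the
explicit lists of compatibility conditions in \cite[\S\S3--5]{V}, which the
results of \S1 do not involve.
\end{rem}

\begin{thebibliography}{99}

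\bibitem{Beale} J.~T. Beale, \emph{Spectral properties of an acoustic boundary
condition}, Indiana Univ. Math. J. \textbf{25} (1976), 895--917.

\bibitem{BR} J.~T. Beale and S.~I. Rosencrans, \emph{Acoustic boundary
conditions}, Bull. Amer. Math. Soc. \textbf{80} (1974), 1276--1278.

\bibitem{DIMS} J.~Dubois, S.~Imperiale, A.~Mangeney and J.~Sainte-Marie,
\emph{Well-posedness and potential-based formulation for the propagation of
hydro-acoustic waves and tsunamis}, arXiv:2404.17219.

\bibitem{EN} K.-J. Engel and R.~Nagel, \emph{One-parameter semigroups for linear
evolution equations}, Springer, New York, 2000.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential
equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{GR} V.~Girault and P.-A. Raviart, \emph{Finite element methods for
Navier--Stokes equations}, Springer, Berlin, 1986.

\bibitem{HB} L.~H\"agg and M.~Berggren, \emph{On the well-posedness of Galbrun's
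equation}, J. Math. Pures Appl. \textbf{150} (2021); arXiv:1912.04364.

\bibitem{JLZ} Z.~Jiao, X.~Li and Q.~Zhao, \emph{Controllability and mixing for
acoustic wave motions}, arXiv:2508.16896.

\bibitem{MV} D.~Mugnolo and E.~Vitillaro, \emph{The wave equation with acoustic
boundary conditions on non-locally reacting surfaces}, Mem. Amer. Math. Soc.
\textbf{303} (2024); arXiv:2105.09219.

\bibitem{PSTW} R.~Picard, S.~Seidler, S.~Trostorff and M.~Waurick, \emph{On
abstract grad--div systems}, J. Differential Equations \textbf{260} (2016);
arXiv:1504.02456.

\bibitem{V} E.~Vitillaro, \emph{Three evolution problems modeling the
interaction between acoustic waves and non--locally reacting surfaces},
J. Evol. Equ. \textbf{24} (2024); arXiv preprint, July 2023.

\end{thebibliography}
\end{document}
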